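\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[british]{babel}
\usepackage[pdfborder={0 0 0}]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\NN}{\mathcal{N}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\Num}{\mathrm{Num}}
\newcommand{\Set}{\mathrm{Set}}
\newcommand{\Cyc}{\mathrm{Cyc}}
\newcommand{\Red}{\mathrm{Red}}
\newcommand{\Lcomp}{\mathrm{L}_{\mathrm{comp}}}
\newcommand{\Lcont}{\mathrm{L}_{\mathrm{cont}}}
\newcommand{\leW}{\leq_{\mathrm{W}}}
\newcommand{\cat}{{}^\frown}

\title[The propositional logic of Weihrauch reducibility]{On the propositional logic of Weihrauch reducibility and function realisability}
\author{Claude}
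\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the Weihrauch reductions which hold by virtue of their propositional form make up a $\Pi^2_1$-complete set. The same is true of the propositional logic of Kleene's function realisability, with computable or with arbitrary realisers. In particular, none of these can be axiomatised, and there is a propositional formula which is realisable exactly when the continuum hypothesis fails. We also separate the two realisability logics, by giving a realisable formula all of whose realisers compute true second-order arithmetic.
\end{abstract}

\maketitle

\section{Introduction}

That one existence statement follows constructively from another can be made precise by means of computations or by means of proofs. The first choice leads to \emph{Weihrauch reducibility}, surveyed by Brattka, Gherardi and Pauly \cite{bgp}. The second leads to \emph{intuitionistic reverse mathematics}. Kuyper \cite{kuyper} proposed that the two agree, in the sense that Weihrauch reducibility is captured by a suitable intuitionistic calculus. Uftring \cite{uftring} gave counterexamples to the theorems as stated there, and obtained a characterisation using linear logic. Related results are due to Hirst and Mummert \cite{hm} and Fujiwara \cite{fujiwara}.

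These results compare derivability with reducibility \emph{as proved in some theory}. This is unavoidable for particular problems, since the correctness of a reduction may rest on a difficult fact about them. To ask whether reducibility itself is governed by a logic, one should therefore treat the problems as variables. Given existence statements $\exists\beta\,\psi_i(\alpha,\beta)$, viewed as problems $P_i$ with input $\alpha$, each propositional combination $\phi(\vec P)$ is again a problem with input $\alpha$. For example, to solve $P_1\to P_2$ at $\alpha$ is to give a continuous map from the solutions of $P_1$ at $\alpha$ to those of $P_2$. Is there a calculus which derives exactly the reductions $\phi(\vec P)\leW\psi(\vec P)$ that hold for all $\vec P$?

This reading of the connectives is Kleene's \emph{function realisability} \cite{kv}. Call $\phi$ \emph{computably realisable} if one computable function realises it under all interpretations of its variables, and \emph{continuously realisable} if one arbitrary function does. These are the propositional logics of the Kleene--Vesley topos and of the function realisability topos; see van Oosten \cite{vanoosten}.

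Several neighbouring logics have been studied. The Medvedev lattice has the decidable logic of the weak excluded middle \cite{sorbi}, and so do the parallelised total Weihrauch degrees \cite{bg}. For number realisability, Rose \cite{rose} showed that intuitionistic propositional logic is incomplete, and Plisko \cite{plisko77} showed that the predicate logic is not arithmetical; the propositional case is surveyed in \cite{plisko09}. Recently Almeida and Knudstorp \cite{ak} and Pawlowski \cite{pawlowski} proved that Medvedev's logic of finite problems is undecidable, and in fact $\Pi^0_1$-complete. We know of no earlier undecidability result for the propositional logic of function realisability.

Recall that a $\Pi^2_1$-sentence consists of a universal quantifier over sets of reals, followed by a formula of second-order arithmetic. Our main theorem gives a computable map $\sigma\mapsto\phi_\sigma$ from $\Pi^2_1$-sentences to propositional formulas such that the following are equivalent:
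\begin{enumerate}
\item $\sigma$ is true.
\item $\phi_\sigma$ is computably realisable.
\item $\phi_\sigma$ is continuously realisable.
\item $\phi_\sigma(\vec P)\leW\top(\vec P)$ for all problems $\vec P$.
\end{enumerate}
It follows that both logics, and the set of valid reductions, are $\Pi^2_1$-complete. So the answer to our question is negative for every calculus whose derivability relation is definable in second-order arithmetic. Moreover, there is a propositional formula which is realisable if and only if $2^{\aleph_0}>\aleph_1$. Nothing of this kind can happen for number realisability, where the corresponding logic is $\Pi^1_1$ by definition. The failure of axiomatisability does not depend on undefinable problems: for arithmetical problems, as in \cite{kuyper}, we still obtain $\Pi^1_3$-hardness.

Our second theorem is that the two logics differ. There is a continuously realisable formula each of whose realisers computes the set of true sentences of second-order arithmetic.

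The proof interprets first-order logic, together with the assertion that a definable topology is compact, in propositional logic. Like the encodings in \cite{ak,pawlowski}, it simulates relations of several arguments by propositional means. The device of giving each first-order variable its own coordinate comes from cylindric algebra; compare Maddux \cite{maddux}. Compactness enters because a continuous functional inspects only finitely much of a function which it receives as an argument.

Section \ref{sec-real} fixes the definitions, and section \ref{sec-compact} reduces $\Pi^2_1$-truth to a question about compact models. In section \ref{sec-formula} we write down the formula. Sections \ref{sec-counter} and \ref{sec-extract} prove the two directions of the main theorem, and section \ref{sec-cont} separates the two logics.

We work in $\mathrm{ZFC}$. We write $\NN$ for $\omega^\omega$. A \emph{cylinder} is the set of extensions of a finite string, and its \emph{length} is the length of that string. The \emph{tag} of $l\cat u\in\NN$ is the number $l$. Tuples in $\NN$ are coded by interleaving, so that every cylinder is a product of cylinders.

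\section{Weihrauch reducibility and realisability}\label{sec-real}

\begin{defi}
A \emph{problem} is a map $P$ from $\NN$ to subsets of $\NN$. Its \emph{instances} are the $\alpha$ with $P(\alpha)\neq\emptyset$. It is \emph{computable} (\emph{continuous}) if a computable (continuous) map on its instances selects an element of each $P(\alpha)$. It is \emph{arithmetical} (\emph{analytical}) if the relation $\beta\in P(\alpha)$ is.

We write $P\leW Q$ if there are Turing functionals $\Phi,\Psi$ such that, for each instance $\alpha$ of $P$, $\Phi(\alpha)$ is an instance of $Q$ and $\Psi(\alpha,\beta)\in P(\alpha)$ for all $\beta\in Q(\Phi(\alpha))$.
\end{defi}

For $f,s\in\NN$, Kleene's application is given by
\[(f\cdot s)(n)=f(n\cat(s{\restriction}m))-1,\]
where $m$ is least such that $f(n\cat(s{\restriction}m))>0$. We say that $f\cdot s$ is defined if all of its values are. Every continuous map from an open subset of $\NN$ to $\NN$ has the form $s\mapsto f\cdot s$. For a Turing functional $\Phi$, we can compute from $t$ a total function $\lambda s.\Phi(t,s)$ whose application to $s$ is $\Phi(t,s)$ whenever the latter is total. See \cite{vanoosten} for these facts.

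For cylinders $U,V$ we say that $f$ \emph{sends $U$ into $V$} if the string of $U$ suffices to compute that $f\cdot s$ begins with the string of $V$. This can be decided from finitely many values of $f$. If $f\cdot s$ is defined, then it lies in $V$ exactly when $f$ sends some cylinder around $s$ into $V$.

\begin{defi}
A \emph{valuation} $X$ assigns a subset of $\NN$ to each propositional variable. We extend it by $X(\bot)=\emptyset$ and
\begin{align*}
X(\phi_1\wedge\dots\wedge\phi_n)&=X(\phi_1)\times\dots\times X(\phi_n),\\
X(\phi_1\vee\dots\vee\phi_n)&=\{l\cat u: 1\leq l\leq n,\ u\in X(\phi_l)\},\\
X(\phi\to\psi)&=\{f: f\cdot s\text{ is defined and in }X(\psi)\text{ for all }s\in X(\phi)\}.
\end{align*}
The elements of $X(\phi)$ \emph{realise} $\phi$ in $X$. A \emph{uniform realiser} of $\phi$ realises it in every valuation. Let $\Lcont$ be the set of formulas with a uniform realiser, and $\Lcomp$ the set of formulas with a computable one.
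\end{defi}

Using iterated binary connectives instead changes realisers only by computable translations which do not depend on $X$. We put $\neg\phi=\phi\to\bot$ and $\top=\neg\bot$. Note that $X(\phi\to\psi)=\NN$ if $X(\phi)=\emptyset$. In particular, a negation is realised by everything or by nothing.

\begin{defi}
Let $\vec P$ assign a problem to each variable, and let $X_\alpha$ be the valuation obtained by evaluating these problems at $\alpha$. Then $\phi(\vec P)$ is the problem $\alpha\mapsto X_\alpha(\phi)$. Let $\Red$ be the set of pairs $(\phi,\psi)$ such that $\phi(\vec P)\leW\psi(\vec P)$ for all $\vec P$.
\end{defi}

Thus the connectives act on problems with a shared input, and should not be confused with the operations on Weihrauch degrees. Observe that $\phi(\vec P)\leW\top(\vec P)$ holds exactly when $\phi(\vec P)$ is computable.

\begin{prop}\label{prop-upper}
The sets $\Red$, $\Lcomp$ and $\Lcont$ are $\Pi^2_1$.
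\end{prop}
\begin{proof}
A tuple of problems can be coded by one set of reals, and from $\phi$ we can compute a second-order definition of $\phi(\vec P)$ relative to this set. This gives the claim for $\Red$. By choice, $\phi\notin\Lcont$ if and only if there is a family of valuations $(X_f)_{f\in\NN}$ with $f\notin X_f(\phi)$ for all $f$. Such a family is a tuple of problems. For $\Lcomp$, restrict the condition to computable $f$.
\end{proof}

\section{Compact models}\label{sec-compact}

All first-order languages in this paper are finite and relational, and contain equality and a binary symbol $E$. We write $E_a=\{b:E(a,b)\}$.

Let $\KK\subseteq2^\omega$ be the compact set consisting of the isolated points $01^n0^\omega$ for $n\in\omega$, their limit $01^\omega$, and all sequences beginning with $1$. Fix an effective list $C_0,C_1,\dots$ of its clopen subsets.

\begin{defi}
A structure is \emph{compact} if the topology generated by the sets $E_a$ and their complements is compact. It is \emph{standard} if its domain is $\KK$ and each $E_a$ is one of the sets $C_n$.
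\end{defi}

\begin{lem}\label{lem-theta}
From a $\Pi^2_1$-sentence $\sigma$ we can compute a first-order sentence $\theta$ which has no compact model if $\sigma$ is true, and has a standard model if $\sigma$ is false.
\end{lem}
\begin{proof}
Write $\neg\sigma$ as $\exists\mathcal A\,\psi(\mathcal A)$. We use unary symbols $\Num,\Set,\mathcal A$, and relations for $<,+,\times$ and $\in$. Consider the following axioms.
\begin{itemize}
\item[(B1)] $\Num$ is the non-negative part of a discretely ordered ring.
\item[(B2)] An element of $\Set$ is determined by the numbers which belong to it. There is an empty set, and $Y\cup\{n\}$ exists for each set $Y$ and number $n$.
\item[(B3)] For each number $n$, each of $\{n\}$, $\{m\in\Num:m<n\}$, $\Set$ and $\{Y\in\Set:n\in Y\}$ has the form $E_a$.
\end{itemize}
Let $\theta$ be their conjunction with $\psi(\mathcal A)$, relativised to $\Num$ and $\Set$.

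In a compact model, $\{m:m<n\}$ is closed and discrete, and hence finite. So $\Num$ is isomorphic to $\omega$. Next, $\Set$ is closed and hence compact. Its natural injection into $2^\omega$ is continuous and has dense range, so it is onto. Thus a compact model yields a witness for $\neg\sigma$.

Conversely, given a witness, represent the number $n$ by $01^n0^\omega$ and the set $Y$ by $1\cat Y$. Put $E_a=C_n$ if $a$ represents the number $n$, and $E_a=\emptyset$ otherwise. This is a standard model of $\theta$.
\end{proof}

We need a normal form in which different variables may range over different copies of the domain. Write $\theta$ using $\neg$, $\wedge$ and $\exists$. For each subformula $\gamma$ add a symbol $R_\gamma$ for the relation it defines, with a dummy argument if $\gamma$ is a sentence. The defining axioms of these symbols, and the assertion that $R_\theta$ holds, are universal, except for the implications $R_{\exists y\gamma}(\bar x)\to\exists y\,R_\gamma(\bar x,y)$. Replace each of these by $\forall\bar x\exists y\,W(\bar x,y)$, where $W$ is a new symbol defined by universal axioms as $R_{\exists y\gamma}(\bar x)\to R_\gamma(\bar x,y)$. Also add $\exists y\,W_0(y)$ for a new symbol $W_0$ which holds of everything.

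Write the universal axioms in the form $\neg(\lambda_1\wedge\dots\wedge\lambda_m)$, with literals $\lambda_a$. We may assume that no atom repeats a variable: replace a repeated occurrence of $x$ by a fresh variable $z$, and add $z=x$ to the conjunction. From now on, atoms never repeat a variable. Next add the axioms
\[\neg(\delta\wedge\neg\delta),\quad \neg(x=y\wedge y\neq x),\quad \neg(x=y\wedge\delta\wedge\neg\delta[x:=y]),\quad\forall x\exists y\,(x=y),\]
where $\delta$ ranges over the atoms up to renaming, including equations, and $y$ does not occur in $\delta$. Finally, choose $k$ at least three times the largest arity and at least the number of variables in each axiom.

\begin{defi}
The \emph{normal form} $\Theta$ of $\theta$ consists of all injective renamings of these axioms into the variables $x_1,\dots,x_k$.

A \emph{sorted model} of $\Theta$ consists of disjoint sets $M_1,\dots,M_k$, and an interpretation of each symbol, including $=$, on tuples whose entries have pairwise different sorts. We require that the axioms hold when each $x_i$ ranges over $M_i$.
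\end{defi}

Every model of $\theta$ expands to an ordinary model of $\Theta$. For the converse we have the following lemma.

\begin{lem}\label{lem-quotient}
In a sorted model of $\Theta$, let $\sim$ be the equivalence relation generated by the interpretation of $=$. Every $\sim$-class meets every sort, all relations respect $\sim$, and the quotient is a model of $\theta$.
\end{lem}
\begin{proof}
By the existential axioms, the sorts are non-empty and each class meets each sort. Suppose that $\bar a\sim\bar b$ coordinatewise, where each tuple has entries of pairwise different sorts. By the choice of $k$ there is a third such tuple $\bar d\sim\bar a$ which uses no sort occurring in $\bar a$ or $\bar b$. We can pass from $\bar a$ to $\bar d$ and then to $\bar b$, changing one entry at a time. By the substitution axioms, all relations therefore respect $\sim$, provided that equivalent elements $a,b$ of different sorts satisfy $a=b$.

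To see this, take a shortest chain of equations from $a$ to $b$. By transitivity, no three consecutive terms have different sorts. So the chain alternates between two sorts. Choose $d$ of a third sort with $a=d$. By transitivity along the chain we get $b=d$, and hence $a=b$.

The quotient thus interprets $=$ as identity and satisfies $\Theta$, so it satisfies $\theta$.
\end{proof}

\section{The formula}\label{sec-formula}

Fix $\Theta$ and $k$. The \emph{types} are the literals in $x_1,\dots,x_k$, and new symbols $\pt_1,\dots,\pt_k$. The set $J(\chi)$ of \emph{sorts} of a type $\chi$ consists of the indices of its variables, with $J(\pt_i)=\{i\}$. It is always a proper subset of $\{1,\dots,k\}$. We use propositional variables $p_1,\dots,p_k,q$, and a variable $r_\chi$ for each type. Put
\begin{gather*}
N_i=\neg p_i,\qquad D=N_1\vee\dots\vee N_k,\qquad G_i=(p_i\to q),\qquad G=G_1\vee\dots\vee G_k,\\
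[\chi]=\Big(\neg\bigvee_{i\notin J(\chi)}p_i\Big)\to r_\chi.
\end{gather*}

\begin{defi}
Let $H_\Theta$ be the conjunction of the following formulas.
\begin{itemize}
\item[(H0)] $\neg(p_i\wedge p_j)$ for $i\neq j$, and $\neg\neg(p_1\vee\dots\vee p_k)\to D$.
\item[(H1)] For each universal axiom $\neg(\lambda_1\wedge\dots\wedge\lambda_m)$,
\[[\lambda_1]\wedge\dots\wedge[\lambda_m]\to D.\]
\item[(H2)] For each atom $\delta$,
\[\bigwedge_{i\in J(\delta)}[\pt_i]\wedge([\delta]\to D)\wedge([\neg\delta]\to D)\to D.\]
\item[(H3)] For each existential axiom $\forall\bar x\exists x_j\,\rho$, both $[\rho]\to[\pt_j]$ and
\[\bigwedge_{i\in J(\rho)\setminus\{j\}}[\pt_i]\wedge([\rho]\to D)\to D\vee G_j.\]
\item[(H4)] $[\pt_1]\wedge([x_2\neq x_3]\to D)\to D\vee[E(x_1,x_3)]\vee[\neg E(x_1,x_3)]$.
\item[(H5)] $([x_2=x_3]\to D)\to D\vee[x_2\neq x_3]$.
\end{itemize}
If $\Theta$ is obtained from $\sigma$ as in section \ref{sec-compact}, we let $\phi_\sigma$ be $H_\Theta\to G$.
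\end{defi}

Each of (H1)--(H5) is a \emph{rule}, by which we mean a formula
\begin{equation}\label{eq-rule}
\bigwedge_{a=1}^m[\chi_a]\wedge\bigwedge_{b=1}^n([\eta_b]\to D)\to T_1\vee\dots\vee T_r
\end{equation}
in which each $T_l$ has the form $N_i$, $G_i$ or $[\chi]$. Here we flatten the conclusion into one disjunction, possibly of length one. The only sort of $N_i$ or $G_i$ is $i$, and the sorts of $[\chi]$ are those of $\chi$.

A valuation is \emph{colourless} if all $X(p_i)$ are empty. It has \emph{colour} $i$ if $X(p_i)$ is the only one which is non-empty. We will often use that \emph{in a valuation of colour $i$, a formula $N_j$, $G_j$ or $[\chi]$ which does not have $i$ among its sorts is realised by everything.}

Informally, a realiser of $[\lambda]$ is a box contained in the relation $\lambda$, and a realiser of $[\pt_i]$ is an element of sort $i$. A realiser of $[\eta]\to D$ strikes out one side of each box of type $\eta$. The conclusion of a rule describes what remains. Under this reading (H4) says that the sets $E_a$ are clopen, and (H5) expresses compactness.

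\section{From standard models to discontinuous problems}\label{sec-counter}

Let $M$ be a standard model of $\Theta$. We turn the informal reading into a family of valuations.

We regard each $c\in\NN$ as a \emph{code} for a box of a given type $\chi$. Its \emph{label} is $c(0)$. Its other values enumerate, with pauses allowed, clopen sets to be removed from each coordinate $i\in J(\chi)$. This leaves a closed \emph{side} $B_i(c)\subseteq\KK$. For $i\notin J(\chi)$ we put $B_i(c)=\KK$. A code is \emph{correct} under the following conditions.
\begin{itemize}
\item For $x_i\neq x_j$: the sides $B_i$ and $B_j$ are disjoint.
\item For $E(x_i,x_j)$ or $\neg E(x_i,x_j)$: the side $B_i$ is a singleton $\{a\}$, and $B_j$ is contained in $E_a$ or in its complement, respectively.
\item For any other type $\chi$: the sides $B_i$ with $i\in J(\chi)$ are singletons, and their elements satisfy $\chi$ in $M$ if $\chi$ is a literal. Also $C_{c(0)}=E_a$, where $a$ is the element belonging to the last argument of $\chi$ (the only element, for $\pt_i$).
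\end{itemize}
Every tuple in a correctly coded box for a literal satisfies that literal.

For $\alpha\in\NN$, let $\alpha^\flat$ be the finite or infinite sequence obtained by deleting the zeros and subtracting one from the other entries. If $\alpha^\flat$ begins with some $i\in\{1,\dots,k\}$ we say that $\alpha$ has colour $i$, and otherwise that $\alpha$ is colourless. Let $m(\alpha)$ be $\alpha^\flat$ without its first entry if this belongs to $\KK$, and $0^\omega$ otherwise. Define $X_\alpha$ as follows.
\begin{itemize}
\item $X_\alpha(p_i)$ is $\NN$ if $\alpha$ has colour $i$, and empty otherwise.
\item $X_\alpha(q)=\KK\setminus\{m(\alpha)\}$.
\item $X_\alpha(r_\chi)$ is the set of correct codes if $\alpha$ is colourless, and $\{c:m(\alpha)\in B_i(c)\}$ if $\alpha$ has colour $i$.
\end{itemize}

\begin{lem}\label{lem-realise}
There is a total computable map $h$, not depending on $M$, such that $h(\alpha)\in X_\alpha(H_\Theta)$ for all $\alpha$.
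\end{lem}
\begin{proof}
The negations in (H0) are realised by everything. For its last formula, wait until $\alpha$ shows a colour $i$ and then select some $N_j$ with $j\neq i$.

Now consider a rule \eqref{eq-rule}, and let $t_a$ and $e_b$ realise its premises in $X_\alpha$. We read $t_a\cdot0^\omega$ as a code, using those of its values which converge. This gives sides $B_i(t_a)$, for which we can compute total enumerations by inserting pauses. If $\alpha$ is colourless, $t_a\cdot0^\omega$ is a correct code. If $\alpha$ has colour $i$, then $m(\alpha)\in B_i(t_a)$.

The \emph{reply} of $e_b$ to a code $c$ is $(e_b\cdot\lambda s.c)(0)$, provided that this converges to one of $1,\dots,k$. A reply depends on only finitely much of $c$. If $\alpha$ is colourless, every correct code of type $\eta_b$ receives a reply. Let $R_i$ be the set of elements of $\KK$ which lie in all $B_i(t_a)$, and in no $B_i(c)$ such that $c$ receives the reply $i$ from some $e_b$. If $\alpha$ has colour $i$, then $m(\alpha)\in R_i$. Indeed, if $m(\alpha)\in B_i(c)$ then $\lambda s.c$ realises $[\eta_b]$, while nothing realises $N_i$.

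An \emph{answer} is a disjunct $N_i$, a disjunct $G_i$ with an element $d\in\KK$, or a disjunct $[\chi]$ with a code $c$. We output it as the appropriate tag followed by $0^\omega$, $\lambda s.d$ or $\lambda s.c$. It is \emph{safe} if, respectively, $R_i=\emptyset$, $d\notin R_i$, or $R_i\subseteq B_i(c)$ for all $i$. If $\alpha$ has a colour, then every safe answer realises the conclusion.

For each rule we give a procedure whose answers are always safe. If $\alpha$ is colourless, it terminates and any code it returns is correct.
\begin{itemize}
\item[(H1)] Search for $i$ with $\bigcap_aB_i(t_a)=\emptyset$, and answer $N_i$. The condition is semidecidable since $\KK$ is effectively compact. For correct codes there is such an $i$, because $M$ satisfies the axiom.
\item[(H2)] Submit the box formed by the given sides to both functions, with all possible labels. At the first reply $i$, answer $N_i$. In the colourless case one of these codes is correct.
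\item[(H3)] For $[\rho]\to[\pt_j]$, return the given label and the side $B_j$. For the other rule, let $c(n,d)$ be the code with label $n$, the given sides, and $B_j=\{d\}$, computed from $n$ and $d$. Search for a reply, with $d$ ranging over a computable dense subset of $\KK$. If the reply is $j$, answer $G_j$ with $d$. If it is $i\neq j$, answer $N_i$. In the colourless case $c(n,d)$ is correct for some $n$ and some witness $d\in\KK$, and all nearby $d$ receive the same reply.
\item[(H4)] Let $n$ be the given label, $C=C_n$ and $C'=\KK\setminus C$. Submit $C\times C'$ and $C'\times C$, and wait for both replies. If one is $i\notin\{2,3\}$, answer $N_i$. If both are $2$, answer $N_2$. Otherwise, if the first is $3$, answer $[E(x_1,x_3)]$ with $B_1(t_1)\times C$. In the remaining case answer $[\neg E(x_1,x_3)]$ with $B_1(t_1)\times C'$.
\item[(H5)] Let $O_i$ be the effectively open set of those $d$ for which the code of $\{d\}\times\{d\}$ computed from $d$ receives the reply $i$ with some label. In the colourless case these sets cover $\KK$. Search for a partition of $\KK$ into clopen sets $K_i\subseteq O_i$. If $K_i\neq\emptyset$ for some $i\notin\{2,3\}$, answer $N_i$. Otherwise answer $[x_2\neq x_3]$ with $K_3\times K_2$.
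\end{itemize}
While running the procedure we also watch $\alpha$. If it shows a colour $i$ before the procedure has answered, we answer some $N_j$ with $j\neq i$. If there is no such disjunct, we return a code all of whose sides are $\KK$. In every case we obtain a realiser of the conclusion. Abstracting over the premises gives $h(\alpha)$.
\end{proof}

The next argument is the usual diagonalisation behind the discontinuity problem of Brattka \cite{brattka}.

\begin{lem}\label{lem-discont}
Each $X_\alpha(G)$ is non-empty, but there is no continuous $\Psi$ on a neighbourhood of $0^\omega$ with $\Psi(\alpha)\in X_\alpha(G)$ throughout.
\end{lem}
\begin{proof}
Everything realises $G_j$ if $\alpha$ does not have colour $j$. Suppose that $\Psi$ exists. We construct $\alpha$, beginning with enough zeros to ensure that $\Psi(\alpha)$ is defined and has the form $j\cat u_\alpha$ for a fixed $j$. We then write $j+1$. At each later step, if the part written so far determines the next value of $u_\alpha\cdot0^\omega$ which we have not yet copied, we write that value plus one. Otherwise we write $0$.

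As $\alpha$ has colour $j$, the function $d=u_\alpha\cdot0^\omega$ is defined and lies in $\KK\setminus\{m(\alpha)\}$. By continuity each of its values is eventually copied. So $\alpha^\flat=j\cat d$ and $m(\alpha)=d$, a contradiction.
\end{proof}

\begin{thm}\label{thm-counter}
If $\theta$ has a standard model, then there are problems $\vec P$ such that $(H_\Theta\to G)(\vec P)$ is not continuous.
\end{thm}
\begin{proof}
Let $\vec P$ be given by the valuations $X_\alpha$. Every $\alpha$ is an instance, since $X_\alpha(G)\neq\emptyset$. If $\Phi$ were a continuous selector, then $\alpha\mapsto\Phi(\alpha)\cdot h(\alpha)$ would contradict Lemma \ref{lem-discont}.
\end{proof}

\section{From realisers to compact models}\label{sec-extract}

We now give an algorithm which tries to turn a realiser of $H_\Theta$ into a realiser of $G$. When it fails, we extract a compact model. With a view to the last section, let $H$ be the conjunction of $H_\Theta$ and finitely many further rules. These may involve further types, each omitting some sort, but the $G_j$ may occur only in rules of the form (H3).

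First we describe the functions which we will use as arguments.

\begin{defi}
A \emph{table} is any set $\pi$ of triples $(\eta,U,i)$, where $\eta$ is a type, $U$ is a cylinder and $1\leq i\leq k$. For a string $v$ with cylinder $U$, let $e_{\pi,\eta}(0\cat v)$ be $i+1$ for the least $i$ with $(\eta,U,i)\in\pi$, and $0$ if there is none. Let all other values of $e_{\pi,\eta}$ be $1$.

For a finite table $\tau$, let $\tau[j,n]$ be $\tau$ together with all $(\eta,U,j)$ such that $U$ has length at least $n$.
\end{defi}

If $s\in U$ for some $(\eta,U,i)\in\pi$, then $e_{\pi,\eta}\cdot s=i\cat0^\omega$ for one such triple. We say that $\pi$ \emph{covers} $\eta$ in $X$ if there is such a triple for every $s\in X([\eta])$. The following facts are immediate.
\begin{itemize}
\item[(T1)] $e_{\tau,\eta}$ tends to $e_{\pi,\eta}$ as the finite table $\tau$ increases to $\pi$. Also, $e_{\tau[j,n],\eta}$ tends to $e_{\tau,\eta}$ as $n\to\infty$.
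\item[(T2)] If $X$ is colourless and $\pi$ covers $\eta$, then $e_{\pi,\eta}$ realises $[\eta]\to D$. Each $\tau[j,n]$ covers every type in every valuation.
\item[(T3)] If $X$ has colour $i\neq j$, and $U\cap X([\eta])=\emptyset$ whenever $(\eta,U,i)\in\tau$, then $e_{\tau[j,n],\eta}$ realises $[\eta]\to D$.
\end{itemize}

We regard any $h\in\NN$ as a tuple with one component for each conjunct of $H$. For each type $\chi$ and cylinder $U$ we introduce a symbol $\langle\chi,U\rangle$ of classical propositional logic. Its intended meaning is that $U$ contains a realiser of $[\chi]$.

\begin{defi}
Let $F$ be the component of $h$ for a rule \eqref{eq-rule}. A \emph{record} consists of a finite table $\tau$ and a fact of the form
\[F\text{ sends }U_1\times\dots\times U_m\times W_1\times\dots\times W_n\text{ into }l\cat V,\]
where $1\leq l\leq r$ and $e_{\tau,\eta_b}\in W_b$ for all $b$. Its \emph{$i$-premise} is
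\[\Pi_i=\bigwedge_{a}\langle\chi_a,U_a\rangle\wedge\bigwedge_{(\eta,U,i)\in\tau}\neg\langle\eta,U\rangle.\]
The theory $\Gamma_i(h)$ has the following axioms.
\begin{itemize}
\item $\langle\chi,U\rangle$ whenever $i\notin J(\chi)$.
\item $\langle\chi,U\rangle\to\langle\chi,U'\rangle$ whenever $U\subseteq U'$.
\item $\Pi_i\to\langle\chi,V\rangle$ for each record with $T_l=[\chi]$.
\item $\neg\Pi_i$ for each record with $T_l=N_i$.
\end{itemize}
We say that \emph{the search succeeds} on $h$ if one of the following holds for some $j$.
\begin{itemize}
\item[(S1)] The component for the last formula of (H0) sends a cylinder around $0^\omega$ into $j\cat\NN$.
\item[(S2)] $\Gamma_j(h)$ is inconsistent.
\item[(S3)] $\Gamma_j(h)$ proves the $j$-premise of a record with $T_l=G_j$.
\end{itemize}
\end{defi}

The records are uniformly computably enumerable in $h$. Hence success is an effectively open condition.

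\begin{lem}\label{lem-sound}
There is a Turing functional $\Phi$ such that $\Phi(h)\in X(G)$ whenever $h\in X(H)$ and the search succeeds on $h$.
\end{lem}
\begin{proof}
Wait until one of (S1)--(S3) is seen to hold. In the first two cases output $j\cat0^\omega$. In the third case the record belongs to a rule (H3), with component $F$. Choose eventually zero functions $t_a\in U_a$. Choose $j'\neq j$, and $n$ so large that $e=e_{\tau[j',n],\rho}\in W_1$. Output $j\cat\lambda s.(u\cdot s)$, where $u$ is the possibly partial function $F\cdot(\vec t,e)$ without its tag.

By (H0), $X$ is colourless or has a colour. If it does not have colour $j$, then everything realises $G_j$ and we are done. Suppose that it has colour $j$. Then (S1) is impossible. Give the symbols $\langle\chi,U\rangle$ their intended meaning in $X$. If the $j$-premise of a record is true, then by (T1) and (T3) each $U_a$ and each $W_b$ contains a realiser of the corresponding premise. Hence $V$ contains a realiser of $T_l$. This shows that $\Gamma_j(h)$ is true, so (S2) is impossible as well.

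In case (S3) the $j$-premise is therefore true, and $e$ realises $[\rho]\to D$ by (T3). The $t_a$ realise their premises, since these do not have $j$ as a sort. So $u$ is total and realises $G_j$, and then so does $\lambda s.(u\cdot s)$.
\end{proof}

A \emph{failure} is a pair $(h,X)$ such that $h\in X(H)$ and the search does not succeed on $h$. Fix a failure. Then $X$ is colourless, since otherwise (S1) would hold. Let $S_i$ be the compact space of truth assignments satisfying $\Gamma_i(h)$. It is non-empty because (S2) fails. We regard these spaces as disjoint.

Call the elements of $X([\chi])$ \emph{tokens} of type $\chi$. Let $\|\chi,U\|_i\subseteq S_i$ be the clopen set on which $\langle\chi,U\rangle$ is true, and for a token $t$ of type $\chi$ put
\[\|t\|_i=\bigcap_{U\ni t}\|\chi,U\|_i.\]
This is a decreasing intersection of compact sets. It equals $S_i$ if $i\notin J(\chi)$.

\begin{lem}\label{lem-transfer}
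Consider a rule \eqref{eq-rule} of $H$, tokens $t_a$ of types $\chi_a$, and a table $\pi$ covering each $\eta_b$. There is a finite $\tau\subseteq\pi$ such that the sets
\[Q_i=\Big(S_i\cap\bigcap_a\|t_a\|_i\Big)\setminus\bigcup_{(\eta,U,i)\in\tau}\|\eta,U\|_i\]
satisfy one of the following.
\begin{itemize}
\item[(a)] Some $N_i$ is a disjunct of the conclusion, and $Q_i=\emptyset$.
\item[(b)] Some $G_i$ is a disjunct, and $Q_i\neq S_i$.
\item[(c)] Some $[\chi]$ is a disjunct, and there is a token $u$ of type $\chi$ with $Q_i\subseteq\|u\|_i$ for all $i$.
\end{itemize}
\end{lem}
\begin{proof}
Let $F$ be the component for the rule, and write $e_\pi$ for the tuple of the $e_{\pi,\eta_b}$. By (T2), $F\cdot(\vec t,e_\pi)$ is defined. Let $l$ be its tag, and choose $j$ which is not a sort of $T_l$. By (T1), (T2) and continuity, there are a finite $\tau\subseteq\pi$ and a number $n$ such that
\[F\cdot(\vec t,e_{\tau[j,n]})=l\cat u\quad\text{for some }u\in X(T_l).\]
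Let $V$ be any cylinder around $u$. By continuity and (T1), there is a record with output $l\cat V$, with $t_a\in U_a$, and with a table contained in $\tau[j,n]$. For $i\neq j$, its $i$-premise holds throughout $Q_i$.

If $T_l=N_i$, it follows that $Q_i=\emptyset$. If $T_l=G_i$, then $Q_i\neq S_i$ because (S3) fails. If $T_l=[\chi]$, then $Q_i\subseteq\|\chi,V\|_i$ for all such $V$ and all $i\neq j$. Since also $\|u\|_j=S_j$, we obtain (c).
\end{proof}

Let $M_i$ be the union of the sets $\|t\|_i$ over all tokens $t$ of type $\pt_i$. We say that a tuple $(a_i)_{i\in J(\lambda)}$ with $a_i\in M_i$ \emph{supports} the literal $\lambda$ if there is a token $u$ of type $\lambda$ such that $a_i\in\|u\|_i$ for all $i\in J(\lambda)$. Applying Lemma \ref{lem-transfer} to the first rule of (H3), we get
\begin{equation}\label{eq-good}
\|s\|_j\subseteq M_j\quad\text{for each axiom $\forall\bar x\exists x_j\,\rho$ and each token $s$ of type $\rho$.}
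\end{equation}

\begin{lem}\label{lem-model}
For each atom $\delta$, a tuple of the appropriate sorts supports exactly one of $\delta$ and $\neg\delta$. This interpretation makes $M_1,\dots,M_k$ a sorted model of $\Theta$.
\end{lem}
\begin{proof}
No tuple supports all literals of a universal axiom. Otherwise, apply Lemma \ref{lem-transfer} to (H1), the supporting tokens and the empty table. Every $Q_i$ contains an entry of the tuple or equals $S_i$, which contradicts (a). In particular, no tuple supports both $\delta$ and $\neg\delta$.

Suppose that $\bar a$ supports neither. Then the table
\[\{(\eta,U,i): i\in J(\delta),\ a_i\notin\|\eta,U\|_i\}\]
covers both $\delta$ and $\neg\delta$. Apply the lemma to (H2), this table, and tokens witnessing that $a_i\in M_i$. Again every $Q_i$ is non-empty, a contradiction.

Finally, consider an axiom $\forall\bar x\exists x_j\,\rho$, and elements $a_i\in M_i$ for $i\in J=J(\rho)\setminus\{j\}$. Let
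\[\pi=\{(\rho,U,i):i\in J,\ a_i\notin\|\rho,U\|_i\}\cup\{(\rho,U,j):\|\rho,U\|_j=\emptyset\}.\]
If $\pi$ covered $\rho$, we could apply the lemma to the second rule of (H3) in the same way. All $Q_i$ would be non-empty and $Q_j$ would be $S_j$, contradicting both (a) and (b). So some token $s$ of type $\rho$ is not covered. Then $a_i\in\|s\|_i$ for $i\in J$, and $\|s\|_j\neq\emptyset$ by compactness. By \eqref{eq-good}, any element of $\|s\|_j$ is a witness.
\end{proof}

Let $M$ be the quotient given by Lemma \ref{lem-quotient}. We call it the \emph{model of the failure}. It remains to show that it is compact. We abbreviate the types $x_2=x_3$ and $x_2\neq x_3$ by $\mathrm{eq}$ and $\mathrm{ne}$.

For a token $s$ of type $\mathrm{eq}$, let $\pi_s$ be the table of all $(\mathrm{ne},U',i)$ with $i\in\{2,3\}$ such that
\begin{equation}\label{eq-disjoint}
\|\mathrm{eq},U\|_i\cap\|\mathrm{ne},U'\|_i=\emptyset
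\end{equation}
for some cylinder $U\ni s$. This table covers $\mathrm{ne}$. Indeed, if $s'$ is a token of type $\mathrm{ne}$, then (H1) and Lemma \ref{lem-transfer} give $\|s\|_i\cap\|s'\|_i=\emptyset$ for some $i$. Necessarily $i\in\{2,3\}$, and compactness gives \eqref{eq-disjoint} with $s'\in U'$. Note that a single $U$ works for all triples of a finite $\tau\subseteq\pi_s$.

\begin{lem}\label{lem-local}
Let $s$ be a token of type $\mathrm{eq}$ with $\|s\|_2$ and $\|s\|_3$ non-empty, and let $a\in M_1$. There is a cylinder $U\ni s$ such that $E(a,d)$ has the same truth value for all $d\in M_3\cap\|\mathrm{eq},U\|_3$.
\end{lem}
\begin{proof}
Apply Lemma \ref{lem-transfer} to (H4), a token witnessing $a\in M_1$, and $\pi_s$. Choose $U\ni s$ which satisfies \eqref{eq-disjoint} for all triples of the resulting $\tau$. Then $a\in Q_1$, we have $\|\mathrm{eq},U\|_i\subseteq Q_i$ for $i=2,3$, and $Q_i=S_i$ for $i>3$. So no $Q_i$ is empty and (c) holds. The token $u$ shows that all pairs $(a,d)$ in question support the same literal.
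\end{proof}

\begin{thm}\label{thm-compact}
The model of a failure is a compact model of $\theta$.
\end{thm}
\begin{proof}
Let $\mathcal O$ be an open cover of $M$. For each token $s$ of type $\mathrm{eq}$ we put one triple into a table $\pi$. If $\|s\|_i=\emptyset$ for some $i\in\{2,3\}$, choose $U\ni s$ with $\|\mathrm{eq},U\|_i=\emptyset$ and take $(\mathrm{eq},U,i)$.

Otherwise choose $d\in\|s\|_3$. By \eqref{eq-good} we have $d\in M_3$. The class of $d$ has a basic neighbourhood, defined from finitely many sets $E_a$, which lies in a member of $\mathcal O$. By Lemma \ref{lem-local} there is $U\ni s$ such that this member contains the classes of all elements of $M_3\cap\|\mathrm{eq},U\|_3$. Take $(\mathrm{eq},U,3)$.

Now apply Lemma \ref{lem-transfer} to (H5) and $\pi$. We have $Q_i=S_i$ for all $i\neq3$. Suppose that $d\in M_3\cap Q_3$, and choose $b\in M_2$ with $b\sim d$. Then (c) holds, so $(b,d)$ supports $x_2\neq x_3$, which is impossible. Hence every $d\in M_3$ lies in $\|\mathrm{eq},U\|_3$ for some $(\mathrm{eq},U,3)$ in the finite table $\tau$. So finitely many members of $\mathcal O$ cover $M$.
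\end{proof}

We can now put the two directions together.

\begin{thm}\label{thm-main}
For every $\Pi^2_1$-sentence $\sigma$, the following are equivalent.
\begin{enumerate}
\item $\sigma$ is true.
\item $\phi_\sigma\in\Lcomp$.
\item $\phi_\sigma\in\Lcont$.
\item $(\phi_\sigma,\top)\in\Red$.
\item $\phi_\sigma(\vec P)$ is continuous for all problems $\vec P$.
\end{enumerate}
Consequently $\Red$, $\Lcomp$ and $\Lcont$ are $\Pi^2_1$-complete under many-one reductions.
\end{thm}
\begin{proof}
If $\sigma$ is true, then there are no failures, by Lemma \ref{lem-theta} and Theorem \ref{thm-compact}. So $\lambda h.\Phi(h)$, with $\Phi$ from Lemma \ref{lem-sound}, is a computable uniform realiser of $\phi_\sigma$. Clearly (2) implies (3) and (4), and each of these implies (5). That (5) implies (1) follows from Lemma \ref{lem-theta} and Theorem \ref{thm-counter}. The upper bounds are given by Proposition \ref{prop-upper}.
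\end{proof}

\begin{cor}
There is a propositional formula which is computably realisable if the continuum hypothesis fails, and is not continuously realisable if it holds.
\end{cor}
\begin{proof}
The continuum hypothesis holds exactly when $2^\omega$ carries a linear order in which each element has countably many predecessors. The negation of this statement is $\Pi^2_1$.
\end{proof}

\begin{cor}
True second-order arithmetic is many-one reducible to the set of $\phi$ such that $\phi(\vec P)\leW\top(\vec P)$ for all analytical $\vec P$. The corresponding set for arithmetical $\vec P$ is $\Pi^1_3$-hard.
\end{cor}
\begin{proof}
We need only bound the complexity of the problems in Theorem \ref{thm-counter}. If $\sigma$ is a false sentence of second-order arithmetic, the predicate $\mathcal A$ is not needed. All relations of the standard model of $\Theta$ are then analytical, and so are the problems.

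Next let $\neg\sigma$ be $\exists Z\forall Y\exists Y'\,\psi$ with $\psi$ arithmetical, and let $Z$ be a witness. In Lemma \ref{lem-theta}, use a predicate on numbers for $Z$ instead of $\mathcal A$. Write each conjunct of $\theta$ as $\forall\bar v\exists w\,\gamma$, where $\gamma$ has only number quantifiers, except for a quantifier in (B3) expressing the equality of two clopen sets. In the standard model the subformulas of each $\gamma$ define relations arithmetical in $Z$, and the remaining subformulas have constant truth values. So all relations of the model of $\Theta$ are arithmetical in $Z$.

Being a singleton is an arithmetical property of a side, its element is then computable from the code, and $C_n=E_a$ can be tested on a countable dense set. Hence correctness of codes is arithmetical in $Z$. Making $Z$ part of the input, we obtain arithmetical problems for which $\phi_\sigma(\vec P)$ is not continuous.
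\end{proof}

\section{Computable and continuous realisers}\label{sec-cont}

The formulas $\phi_\sigma$ do not distinguish between $\Lcomp$ and $\Lcont$. To separate these logics, we arrange that a finite part of a realiser determines a number in the associated model. A uniform realiser must then answer a question about this number.

Fix $A\subseteq\omega$ such that $A$ and its complement are $\Sigma^2_1$, and identify $A$ with its characteristic function. Let $\theta^*$ consist of (B1)--(B3) and the following statement about new symbols $I$ and $\Cyc$: for some number $n$ we have $I=\{0,\dots,n+2\}$, and $\Cyc(a,b)$ holds exactly when $a,b\in I$ and $b$ is $a$ or $a+1$ modulo $n+3$. In a compact model $n$ is a standard number, which we call its \emph{parameter}. As in Lemma \ref{lem-theta}, we can extend $\theta^*$ to sentences $\theta_0,\theta_1$ with two properties. The parameter $n$ of any compact model of $\theta_b$ satisfies $A(n)=b$, and each $n$ is the parameter of a standard model of $\theta_{A(n)}$.

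Choose normal forms $\Theta^*\subseteq\Theta_0,\Theta_1$ with the same $k$. Add types $\fin_2,\fin_3$ with $J(\fin_i)=\{i\}$. Let $H^*$ be the conjunction of $H_{\Theta^*}$ and the following rules, for $i=2,3$.
\begin{itemize}
\item[(H6)] $([x_2\neq x_3]\to D)\to D\vee[\neg I(x_i)]\vee[\fin_i]$.
\item[(H7)] $[\fin_i]\to[\pt_i]$.
\item[(H8)] $[\fin_2]\wedge[\fin_3]\to[\Cyc(x_2,x_3)]\vee[\neg\Cyc(x_2,x_3)]$.
\end{itemize}

\begin{lem}\label{lem-stable}
Let $(h,X)$ be a failure for $H^*$. There is a neighbourhood of $h$ such that, for $b\in\{0,1\}$, the model of any failure $((h',h''),X')$ for $H^*\wedge H_{\Theta_b}$ with $h'$ in this neighbourhood has the same parameter as the model of $(h,X)$.
\end{lem}
\begin{proof}
Say that a fact about $(h,X)$ \emph{persists} if it holds for all such failures with $h'$ close enough to $h$. We use two observations.

First, the emptiness of a finite intersection of sets $\|\chi,U\|_i$ persists. It follows from finitely many axioms of $\Gamma_i(h)$, and each of these depends on finitely much of $h$.

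Second, consider an application of Lemma \ref{lem-transfer} to (H5) or (H6). These rules have no token premises. The argument $e_{\tau[j,n]}$ in the proof of that lemma is a realiser in every colourless valuation, and the tag of its image is the same for nearby $h'$. So the conclusion persists, with the same $\tau$ and the same disjunct. In case (c), the new token $u(h')$ tends to $u$ as $h'$ tends to $h$.

Fix $i\in\{2,3\}$. For each token $s$ of type $\mathrm{eq}$, apply Lemma \ref{lem-transfer} to (H6) and $\pi_s$. Choose $U\ni s$ satisfying \eqref{eq-disjoint} for the resulting finite table. Then one of the following holds and persists:
\begin{itemize}
\item $\|\mathrm{eq},U\|_j=\emptyset$ for some $j\in\{2,3\}$;
\item $\|\mathrm{eq},U\|_i\subseteq\|u\|_i$, where $u$ is a token of type $\neg I(x_i)$ or $\fin_i$.
\end{itemize}
Put $(\mathrm{eq},U,j)$ into a table in the first case, and $(\mathrm{eq},U,i)$ in the second. Apply Lemma \ref{lem-transfer} to (H5) and this table. As at the end of the proof of Theorem \ref{thm-compact}, the sets $\|u\|_i$ for finitely many of these tokens cover $M_i$. Only finitely many persistent facts were used, so this persists too. Elements satisfying $I$ are not covered by tokens of type $\neg I(x_i)$. We may also discard the tokens with $\|u\|_i=\emptyset$, since this persists by compactness and our two observations.

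We are left with finitely many tokens $u_{i,l}$ of type $\fin_i$, such that in every nearby failure the sets $\|u_{i,l}(h')\|_i$ cover the elements of sort $i$ satisfying $I$. In the original failure choose $d_{i,l}\in\|u_{i,l}\|_i$. By (H7) we have $d_{i,l}\in M_i$. For nearby $h'$, the component for (H8) gives the same tag on $(u_{2,l}(h'),u_{3,l'}(h'))$ as it does for $h$. By the proof of Lemma \ref{lem-transfer}, this tag determines the truth value of $\Cyc$ on all pairs covered by these two tokens.

Let $M'$ be the model of a nearby failure, and let $n',n$ be the parameters of $M',M$. For $a\in I^{M'}$, choose a representative of sort $i$ and a token $u_{i,l}(h')$ covering it, and let $f_i(a)$ be the class of $d_{i,l}$. Then
\[M'\models\Cyc(a,a')\quad\Longleftrightarrow\quad M\models\Cyc(f_2(a),f_3(a')).\]
Viewed as a bipartite graph, $\Cyc$ on $I^{M'}$ is a cycle of length $2(n'+3)$. Distinct vertices on the same side have distinct sets of neighbours, so $f_2$ and $f_3$ are injective. Thus this cycle embeds into a cycle of length $2(n+3)$, and $n'=n$.
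\end{proof}

\begin{thm}\label{thm-cont}
The formula
\[\phi=H^*\to\big((H_{\Theta_0}\to G)\vee(H_{\Theta_1}\to G)\big)\]
has a uniform realiser, and each of its uniform realisers computes $A$.
\end{thm}
\begin{proof}
Call a cylinder \emph{good for $b$} if there is no failure $((h',h''),X')$ for $H^*\wedge H_{\Theta_b}$ with $h'$ in that cylinder. Every $h$ which realises $H^*$ in some valuation $X$ lies in a good cylinder. If the search succeeds on $h$, this holds because success is open and is preserved by adding rules. Otherwise, let $n$ be the parameter of the model of $(h,X)$. By Lemma \ref{lem-stable} and Theorem \ref{thm-compact}, some cylinder around $h$ is good for $1-A(n)$.

Assign to each good cylinder some $b$ for which it is good, and let $b(h)$ be the value assigned to the shortest good cylinder around $h$. This is continuous on an open set. Given $h$, select the disjunct $H_{\Theta_{b(h)}}\to G$ and return $\lambda h''.\Phi(h,h'')$, where $\Phi$ is the functional of Lemma \ref{lem-sound} for $H^*\wedge H_{\Theta_{b(h)}}$. This defines a uniform realiser of $\phi$.

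For the second claim, fix $n$, and let $b=A(n)$. Take the standard model of $\Theta_b$ with parameter $n$, with $E$ as in Lemma \ref{lem-theta}, and form the valuations $X_\alpha$ of section \ref{sec-counter}. A code is to be correct for $\fin_i$ if it is correct for $\pt_i$ and its element lies in $I$. For $\neg I(x_i)$ we also count as correct every code whose side misses $I$. This does not affect the proof of Lemma \ref{lem-realise}, which we extend to the new rules.

For (H6), partition $\KK$ into the clopen cells $\KK\setminus I$ and $\{a\}$ for $a\in I$. Submit $C\times C'$ for all distinct cells $C,C'$, and wait for all replies. If some reply is $j\notin\{2,3\}$, answer $N_j$. Otherwise each reply strikes out $C$ in sort $2$ or $C'$ in sort $3$. If all cells of some sort $j$ are struck out, answer $N_j$. If not, exactly one cell remains, the same in both sorts, and we return it with the appropriate type and label. For (H7), return the given code. For (H8), wait until each of the two sides is seen to lie in one cell, and select the literal accordingly. Return the given sides with the label of the second code.

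We obtain realisers $h_n(\alpha)\in X_\alpha(H^*)$, computable uniformly in $n$ and $\alpha$ without knowledge of $b$. By Lemma \ref{lem-realise} we also have realisers $h''(\alpha)\in X_\alpha(H_{\Theta_b})$ computable from $\alpha$. Let $f$ be a uniform realiser of $\phi$. If $f\cdot h_n(0^\omega)$ selected $H_{\Theta_b}\to G$, then so would $f\cdot h_n(\alpha)$ for all $\alpha$ near $0^\omega$. Applying the result to $h''(\alpha)$ would contradict Lemma \ref{lem-discont}. So $f\cdot h_n(0^\omega)$ selects the other disjunct, and its tag determines $A(n)$.
\end{proof}

\begin{cor}
There is a formula in $\Lcont$ all of whose uniform realisers compute true second-order arithmetic. In particular, $\Lcomp\subsetneq\Lcont$.
\end{cor}
\begin{proof}
The satisfaction relation of second-order arithmetic is the unique set of reals which obeys Tarski's clauses. So the set of true sentences and its complement are both $\Sigma^2_1$, and Theorem \ref{thm-cont} applies.
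\end{proof}

\end{document}
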